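\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ha}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}

\title[A short proof of LWP for fifth order mKdV type equations]
{A short proof of unconditional well-posedness for fifth order
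modified KdV type equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fifth order modified KdV, unconditional well-posedness,
modified energy, normal form, low regularity}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kato and Tsugawa
that fifth order modified KdV type equations are unconditionally locally
well-posed in $H^s(\T)$ for $s\ge 3/2$. Uniqueness, existence and continuous
dependence all follow from one energy estimate for the difference of two
solutions in $H^{s-1}(\T)$. The only cancellation needed after the normal
form reduction is that $k^3$ is an odd function.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{align}
&\p_t u+\p_x^5u+\al(\p_xu)^3+\be\p_x(u(\p_xu)^2)
+\ga\p_x(u\p_x^2(u^2))+6\de\p_x(u^5)=0,\label{eq}\\
&u(0,x)=\vp(x)\in H^s(\T),\label{data}
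\end{align}
where $\T=\R/2\pi\Z$, and the coefficients $\al,\be,\ga,\de$ and the functions
$u,\vp$ are real. The family \eqref{eq} contains the integrable fifth order
modified KdV equation. Its nonlinearity involves three derivatives.

On the line, local smoothing compensates for these derivatives, and Kwon
\cite{Kwo2} obtained local well-posedness for $s\ge3/4$. On the torus there
is no such smoothing. The integrable equation, with data on a level set of
the conserved quantities, was treated by Kwak \cite{Kwa} for $s>2$, and Kwak
and Lee \cite{KL} reached $s=2$. Tsugawa \cite{T} allowed arbitrary
coefficients for sufficiently regular data. Kato and Tsugawa then proved the
following result \cite[Theorem 1.1]{KT}, by a method they had developed for
fifth order KdV type equations in \cite{KT0}. Our purpose is to give a
simpler proof of it.

\begin{thm}\label{thm}
Assume that $s\ge3/2$, and that $\al=\be$ or $\ga=0$. For every $r>0$ there
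is $T=T(r)>0$ with the following property. If $\|\vp\|_{H^s}\le r$, then
\eqref{eq}--\eqref{data} has exactly one solution $u$ in
$C([-T,T];H^s(\T))$. The map $\vp\mapsto u$ is continuous from this ball of
$H^s(\T)$ to $C([-T,T];H^s(\T))$.
\end{thm}

\begin{rem}
Solutions are understood in the sense of distributions. The assumption on
the coefficients serves only to make $\ga\|u(t)\|_{L^2}$ constant. Our
construction of solutions does not use it, so existence holds for $s\ge3/2$
and all $\al,\be,\ga,\de$ (Proposition \ref{prop_ex} and
Lemma \ref{lem_weight}).
\end{rem}

The proof in \cite{KT} transforms the equation itself. After a
solution-dependent translation, three rounds of normal form reduction lead
to an equation with $57$ multipliers, of degrees up to eleven. Several
resonant terms of degrees five and seven still lose a derivative, and are
shown to cancel by explicit polynomial computations. Smooth solutions are
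supplied by \cite{T}. We know of no other proof.

We prove instead a single inequality (Proposition \ref{prop_main}). If $u$
and $v$ are solutions with $\ga\|u(t)\|_{L^2}=\ga\|v(t)\|_{L^2}$, then, for a
time which depends only on their $H^s$ norms,
\begin{equation}\label{intro}
\|u(t)-v(t)\|_{H^{s-1}}\le C_0\|u(0)-v(0)\|_{H^{s-1}}.
\end{equation}
Three observations make this route short.

First, the resonant terms which lose one derivative are harmless in
\eqref{intro}. When they act on $u-v$ they are skew-adjoint to leading
order, and when they act on $u$ or $v$ there is one derivative to spare. So
we never compute them, and we make no change of variables.

Secondly, one criterion covers all error terms. Let $N_1$ and $N_3$ be the
sizes of the largest and the third largest frequency in a multilinear form.
After integration in time, a multiplier of size $N_1^{2s}N_3^2$ is
acceptable, and so is $N_1^{2s}N_3^3$ for a quartic form
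(Proposition \ref{prop_nf}). This holds at the endpoint $s=3/2$ and leaves
only two terms to be examined, both to leading order
(Proposition \ref{prop_can}).

Thirdly, \eqref{intro} contains the a priori estimate. A translate
$v=u(t,x+y)$ is a solution with the same $L^2$ norm as $u$. Dividing
\eqref{intro} by $|y|$ and letting $y\to0$ gives a bound for $u$ in $H^s$.
The same bound in a slightly stronger norm gives compactness, and with it
existence and continuous dependence.

The individual tools are not new. Integration by parts in time is the
normal form method of Shatah \cite{Sh}, applied to unconditional uniqueness
by Babin, Ilyin and Titi \cite{BIT}. We use it to correct an energy, as in
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} and, for fifth
order equations, in Kwon \cite{Kwo}, Kenig and Pilod \cite{KP} and
\cite{Kwa,T}. Closest to our scheme is the improved energy method of Molinet
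and Vento \cite{MV}, Molinet, Pilod and Vento \cite{MPV}, and Molinet and
Tanaka \cite{MT}, developed for nonlinearities with one derivative. From it
we take the weaker norm for differences and the comparison of the third and
fourth largest frequencies. Proposition \ref{prop_nf} is an elementary
substitute for the Bourgain space and Strichartz estimates used there.
Slowly growing weights are used as in Koch and Tzvetkov \cite{KTz} and
\cite{MT}. Comparing a solution with its translates is the classical way to
deduce a $BV$ bound from $L^1$ contraction for conservation laws. Finally,
we use the conservation of the $L^2$ norm to remove the resonant third order
term, as is done in \cite{KT}. No result of these papers is assumed below.

We close with some notation. The measure on $\T$ has total mass one, and
$\ha f(k)=\int_\T e^{-ikx}f\,dx$. We put $\br{k}=1+|k|$, write $J$ for the
Fourier multiplier $\br{k}$, and set $\cL=\p_t+\p_x^5$. The space
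$L^p_TH$ is $L^p([-T,T];H)$. We fix $s\ge3/2$. The constants in $\lesssim$,
$\sim$ and $O(\cdot)$ depend only on $s$ and the coefficients, and $C_R$ may
also depend on $R$. In particular, they are uniform in the parameters
$\nu,\e,T,L,L'$ introduced below.

\section{notations and preliminary lemmas}

A \emph{weight} is a function $\om(N)=N^s\nu(N)$, where
$\nu:[1,\infty)\to[1,\infty)$ is nondecreasing and $\nu(2N)\le2\nu(N)$. Let
$H^\om$ be the space with norm
$\|f\|_\om=\|\om(\br{k})\ha f(k)\|_{l^2}$. Thus $H^\om=H^s$ when $\nu=1$. We
shall constantly use that
\begin{equation}\label{om}
N^{-3/2}\om(N)\ \text{ is nondecreasing and at least }1,
\qquad \om(2N)\lesssim\om(N).
\end{equation}

The nonlinearity in \eqref{eq} can be written as
\[
F(u)=c_1\p_x^3(u^3)+3c_2\p_x(u(\p_xu)^2)+\al(\p_xu)^3+6\de\p_x(u^5),
\]
with $c_1=2\ga/3$ and $c_2=(\be-2\ga)/3$. Indeed, the two expressions agree
for smooth $u$, and both are continuous from $H^{3/2}$ to the distributions.
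Hence
\begin{equation}\label{Fhat}
\ha{F(u)}(k)=-i\sum_{l_1+l_2+l_3=k}q(l_1,l_2,l_3)\,\ha u(l_1)\ha u(l_2)\ha u(l_3)
+6i\de k\,\ha{u^5}(k),
\end{equation}
where, with $k=l_1+l_2+l_3$,
\begin{equation}\label{q}
q(l_1,l_2,l_3)=c_1k^3+c_2k(l_1l_2+l_2l_3+l_3l_1)+\al l_1l_2l_3 .
\end{equation}
Fix an even function $\chi_0\in C_c^\infty((-2,2))$ which equals $1$ on
$[-1,1]$ and is nonincreasing on $[0,\infty)$. For $0\le\e\le1$, let $P_\e$
be the Fourier multiplier $\chi(k)=\chi_0(\e k)$. Note that
$|\chi^{(j)}(k)|\lesssim\br{k}^{-j}$ for $j\le2$. We work with the equation
\begin{equation}\label{eqe}
\cL u=-P_\e F(u),
\end{equation}
which is \eqref{eq} when $\e=0$.

\begin{defn}
Let $n\in\{4,6,8\}$ and $\Ga_n=\{k\in\Z^n:k_1+\dots+k_n=0\}$. For a
multiplier $m$ on $\Ga_n$, put
\[
\La(m;f_1,\dots,f_n)=\sum_{\Ga_n}m(k)\prod_{j=1}^n\ha f_j(k_j),
\qquad \Om=\sum_{j=1}^nk_j^5 .
\]
The numbers $\br{k_j}$ in decreasing order are denoted by
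$N_1\ge\dots\ge N_n$, so that $N_1\sim N_2$. For $n=4$, let
$\lambda=\min_{j=2,3,4}\br{k_1+k_j}$. Finally, put
\[
\mu=\om(N_1)^2\Big(\frac{N_3^2}{N_1}+N_4^2+\frac{(N_3N_4)^{3/2}}{\lambda^2}\Big),
\]
where the last term is omitted when $n=6,8$.
\end{defn}

\begin{lem}\label{lem_sob}
We have
$\sum_{\Ga_n}\mu\prod_j|\ha f_j(k_j)|\lesssim\prod_j\|f_j\|_\om$.
\end{lem}

\begin{proof}
Let $\|f_j\|_\om=1$ and $G_j(k)=\om(\br{k})|\ha f_j(k)|$. Then
$\|G_j\|_{l^2}=1$ and $\|\ha f_j\|_{l^1}\lesssim1$. By symmetry we may
restrict the sum to $|k_1|\ge\dots\ge|k_n|$. We have
$\om(N_1)^2\lesssim\om(N_1)\om(N_2)$, and we treat the terms of $\mu$ in turn.

For the first term, use $G_1G_2\le G_1^2+G_2^2$ and sum the factors with
$j\ge4$ in $l^1$. By the Cauchy--Schwarz inequality in $k_3$, what remains is
\[
\sum_{i=1,2}\sum_{k_i}\frac{G_i(k_i)^2}{\br{k_i}}
\sum_{|k_3|\le|k_i|}\br{k_3}^{1/2}G_3(k_3)\lesssim1 .
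\]
For the second term, apply the Cauchy--Schwarz inequality to $G_1G_2$ and sum
the factors with $j\ge5$ in $l^1$. Since $N_4^2\le\om(N_3)\om(N_4)/N_3$, what
remains is
\[
\sum_{k_3}\frac{G_3(k_3)}{\br{k_3}}\sum_{|k_4|\le|k_3|}G_4(k_4)\lesssim1,
\]
by Hardy's inequality. The third term is bounded by a constant times the sum
of $\sum_{\xi}\br{\xi}^{-2}(G_1*G_2)(\xi)\,(G_3*G_4)(-\xi)$ and two similar
expressions, and each convolution is at most $1$.
\end{proof}

\begin{defn}
A multiplier $m$ on $\Ga_n$ is \emph{admissible} if
\[
|m|\lesssim\om(N_1)^2N_3^3\quad(n=4),\qquad
|m|\lesssim\om(N_1)^2N_3^2\quad(n=6,8).
\]
\end{defn}

\begin{lem}\label{lem_phase}
If $m$ is admissible, then $|m|\lesssim\mu\,(1+N_1^{-3}|\Om|)$.
\end{lem}

\begin{proof}
Let $|k_1|\ge\dots\ge|k_n|$. Since $k_1=-(k_2+k_3)+O(N_4)$,
\[
\Om=-5k_2k_3(k_2+k_3)(k_2^2+k_2k_3+k_3^2)+O(N_4N_1^4).
\]
If $N_3\ge CN_4$ with $C$ large enough, then $|k_2+k_3|\sim|k_2|\sim N_1$, and
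so $|\Om|\gtrsim N_3N_1^4$. The first term of $\mu$ then gives
$\mu N_1^{-3}|\Om|\gtrsim\om(N_1)^2N_3^3$.

Let $N_3<CN_4$. For $n=6,8$, the second term of $\mu$ suffices. For $n=4$ we
use the standard identities
\begin{equation}\label{fact}
\Om=\frac52\prod_{j=2}^4(k_1+k_j)\sum_{j=1}^4k_j^2,\qquad
\sum_{j=2}^4(k_1+k_j)^2=\sum_{j=1}^4k_j^2,
\end{equation}
which are checked by expansion. If $\Om=0$, then $\lambda=1$. Otherwise, one
of the numbers $|k_1+k_j|$ is $\gtrsim N_1$ and the other two are
$\gtrsim\lambda$. In both cases $1+N_1^{-3}|\Om|\gtrsim\lambda^2$, and the
third term of $\mu$ suffices.
\end{proof}

\begin{lem}\label{lem_F}
Let $\|u\|_\om,\|v\|_\om\le R$. Put $w=u-v$, $W=J^{-1}w$ and
$g=(\p_xu)^2+\p_xu\,\p_xv+(\p_xv)^2$. Then
\begin{align}
\|J^{-3}(F(u)-F(v))\|_\om&\le C_R\|w\|_\om,\label{F1}\\
\|J^{-4}(F(u)-F(v))\|_\om&\le C_R(1+\|g\|_{H^{1/2}})\|W\|_\om.\label{F2}
\end{align}
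\end{lem}

\begin{proof}
Expand $F(u)-F(v)$ into terms with exactly one factor $w$, and pair them in
$H^\om$ with a function $\psi$ of norm one. Let $k_1$ be the frequency of
$\psi$, let $k_2$ be that of $w$, and let $\sigma$ be the symbol of the term.
We have $|\sigma|\lesssim N_1^3$, so by \eqref{om}
\[
\om(\br{k_1})^2\br{k_1}^{-3}|\sigma|\lesssim\om(N_1)^2\le\mu .
\]
Lemma \ref{lem_sob} gives \eqref{F1}.

In \eqref{F2} the multiplier, with $W$ in place of $w$, is
$\om(\br{k_1})^2\br{k_1}^{-4}\br{k_2}\sigma$. This is again
$O(\om(N_1)^2)$ wherever $|\sigma|\lesssim\br{k_1}N_1^2$. That covers the
terms in divergence form, and also the remaining term $\al g\p_xw$ in the
region $\br{k_2}\le2\br{k_1}$. In the region $\br{k_2}>2\br{k_1}$ we have
$\br{k_1+k_2}\sim\br{k_2}$, and by \eqref{om} the contribution of $g\p_xw$ is
at most a constant times
\[
\sum_{k_1}\frac{\om(\br{k_1})|\ha\psi(k_1)|}{\br{k_1}^{5/2}}
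\sum_{k_2}\br{k_1+k_2}^{1/2}|\ha g(k_1+k_2)|\,\om(\br{k_2})|\ha W(k_2)| .
\]
The Cauchy--Schwarz inequality bounds this by $C\|g\|_{H^{1/2}}\|W\|_\om$.
\end{proof}

\section{the normal form reduction}

For $0<T\le1$, let $Z$ be the space of $f\in C([-T,T];H^\om)$ for which
\[
\|f\|_Z=\|f\|_{L^\infty_TH^\om}+\|J^{-3}\cL f\|_{L^2_TH^\om}
\]
is finite. If $B$ is a finitely supported multiplier and $f_j\in Z$, the
product rule gives
\begin{equation}\label{ibp}
\begin{split}
i\La(\Om B;f_1,\dots,f_n)={}&-\frac{d}{dt}\La(B;f_1,\dots,f_n)\\
&+\sum_{j=1}^n\La(B;f_1,\dots,\cL f_j,\dots,f_n).
\end{split}
\end{equation}
The following proposition is our criterion for error terms.

\begin{prop}\label{prop_nf}
If $m$ is admissible and finitely supported, then for $|t|\le T$
\[
\Big|\int_0^t\La(m;f_1,\dots,f_n)\,dt'\Big|
\lesssim T^{1/2}\prod_{j=1}^n\|f_j\|_Z .
\]
\end{prop}

\begin{proof}
Let $\|f_j\|_Z=1$. Write $m=m'+\Om B$, where $\Om B$ is the restriction of
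$m$ to the set on which $N_1>T^{-1/4}$ and $|\Om|>N_1^3$. By
Lemma \ref{lem_phase} and $|\Om|\lesssim N_1^5$,
\[
|m'|\lesssim T^{-1/2}\mu,\qquad |B|\lesssim N_1^{-3}\mu,\qquad
|B|\lesssim T^{3/4}\mu .
\]
By Lemma \ref{lem_sob}, $m'$ contributes $O(T^{1/2})$. For $\Om B$ we
integrate \eqref{ibp}. The boundary terms are $O(T^{3/4})$. Since
$|B|\lesssim\br{k_j}^{-3}\mu$, the $j$-th term of the sum contributes
$O(\|J^{-3}\cL f_j\|_{L^1_TH^\om})=O(T^{1/2})$.
\end{proof}

From now until the end of Section \ref{sec_main}, $0<T\le1$, and
$u,v\in C([-T,T];H^\om)$ are solutions of \eqref{eqe}, for the same $\e$,
whose norms in $L^\infty_TH^\om$ are at most $R$. We put
\[
w=u-v,\qquad W=J^{-1}w,\qquad X=\|W\|_{L^\infty_TH^\om}.
\]

\begin{cor}\label{cor_Z}
We have $\|u\|_Z+\|v\|_Z\le C_R$ and $\|W\|_Z\le C_RX$.
\end{cor}

\begin{proof}
The first bound follows from \eqref{F1}. The second follows from \eqref{F2}
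once we know that $\|g\|_{L^2_TH^{1/2}}\le C_R$. Now $\|g\|_{H^{1/2}}^2$ is a
sum of quartic forms in $u$ and $v$ with the multiplier
$k_1k_2k_3k_4\br{k_1+k_2}$. This is $O(N_1^3N_3^2)$, hence admissible. Apply
Proposition \ref{prop_nf} with $u$ and $v$ truncated to frequencies
$|k|\le A$, and let $A\to\infty$ by Fatou's lemma.
\end{proof}

\begin{defn}
A function $I(t)$ is \emph{negligible} if
$|\int_0^tI\,dt'|\le C_RT^{1/2}X^2$ for all $|t|\le T$.
\end{defn}

In each form $\La(m;f_1,\dots,f_n)$ of the next two sections, two of the
functions $f_j$ are $w$ and the others are $u$, $v$ or $u+v$. We always write
$D=\br{k}\br{k'}$, where $k$ and $k'$ are the frequencies of the two factors
$w$. These forms will contain a compactly supported cutoff which makes
$|m|/N_1^3$ bounded. Since $N_1^3\le\mu$, they converge absolutely, with
bounds uniform in $t$. The size of these bounds plays no role.

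\begin{cor}\label{cor_neg}
Such a form is negligible if $Dm$ is admissible.
\end{cor}

\begin{proof}
Replace $w$ by $W$ and $m$ by $Dm$. Apply Proposition \ref{prop_nf} and
Corollary \ref{cor_Z} to the part $N_1\le A$, and let $A\to\infty$ by
dominated convergence.
\end{proof}

\section{cancellation properties}

Here we treat the two terms to which Corollary \ref{cor_neg} does not apply.
Let $L\ge1$, and let $a\in C^2_c(\R)$ be an even function such that
\begin{equation}\label{a}
a(k)=0\quad(|k|\le L),\qquad
|a^{(j)}(k)|\lesssim\om(\br{k})^2\br{k}^{-2-j}\quad(j=0,1,2).
\end{equation}
For $k\in\Ga_4$, put
\[
K=\br{k_1},\qquad M=\max\{\br{k_3},\br{k_4}\},\qquad \xi=k_3+k_4=-(k_1+k_2),
\]
and let $\Ga_*\subset\Ga_4$ be the set on which
$8M\le\min\{\br{k_1},\br{k_2}\}$. On $\Ga_*$ we have $|\xi|\le K/4$, and
$\Om\ne0$ if $\xi\ne0$, by \eqref{fact}. At points of $\Ga_*$ with
$\xi\ne0$ we define
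\[
m_1=\tfrac12\{a(k_1)q(k_2,k_3,k_4)+a(k_2)q(k_1,k_3,k_4)\},\qquad
m_2=a(k_1)q(k_2,k_3,k_4),
\]
and $B_\ka=m_\ka/\Om$ for $\ka=1,2$. Elsewhere these multipliers are zero.
They are finitely supported. Put
\[
I_1=\La(m_1;w,w,u,u),\qquad I_2=\La(m_2;w,v,w,u+v).
\]

\begin{prop}\label{prop_can}
For $\ka=1,2$ and $|t|\le T$, we have
\[
\Big|\int_0^tI_\ka\,dt'\Big|\le C_R(T^{1/2}+L^{-1})X^2 .
\]
\end{prop}

The proof uses only the following two properties of $B_\ka$.

\begin{lem}\label{lem_B}
Put $\Theta_1=\om(K)^2K^{-4}M$ and $\Theta_2=\om(K)^2K^{-3}$. If
$k,k'\in\Ga_*$ have the same last two entries and $|k_1-k_1'|\le K/2$, then
\[
|B_\ka(k)|\lesssim\Theta_\ka,\qquad
|B_\ka(k)-B_\ka(k')|\lesssim\Theta_\ka\,\frac{M+|k_1-k_1'|}{K}.
\]
\end{lem}

\begin{proof}
We may assume $\xi\ne0$. By \eqref{fact} and \eqref{q},
\[
\frac1\Om=-\frac{1+O(M/K)}{5\xi k_1^4},\qquad
q(k_2,k_3,k_4)=-c_1k_1^3+c_2k_1^2\xi+O(KM^2),
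\]
and the second formula also holds with $k_1$ and $k_2$ exchanged. Recall
that $k_2=-(k_1+\xi)$, that $k^3a(k)$ is odd and that $k^2a(k)$ is even.
Taylor's formula therefore gives
\begin{align*}
m_1&=\xi\,\big\{\tfrac12c_1(k^3a)'+c_2k^2a\big\}\big|_{k=k_1}
+O(\om(K)^2K^{-1}M^2),\\
m_2&=-c_1k_1^3a(k_1)+O(\om(K)^2M).
\end{align*}
Since $|\xi|\ge1$, it follows that $B_\ka=b_\ka(k_1)+O(\Theta_\ka M/K)$, where
\[
b_1(k)=-\frac{\frac12c_1(k^3a)'+c_2k^2a}{5k^4},\qquad
b_2(k)=\frac{c_1a(k)}{5\xi k}.
\]
By \eqref{a}, $|b_\ka(k)|+K|b_\ka'(k)|\lesssim\Theta_\ka$ for $|k|\sim K$. Both
claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_can}]
Write $B=B_\ka$ and $\Theta=\Theta_\ka$, let $f_1,\dots,f_4$ be the functions
in $I_\ka$, and apply \eqref{ibp}. On the support of $B$ we have $K\gtrsim L$
and
\[
D|B|\lesssim\om(K)^2K^{-2}M\lesssim L^{-1}\mu .
\]
By Lemma \ref{lem_sob}, the boundary terms are at most $C_RL^{-1}X^2$. It
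remains to show that $\sum_{j=1}^4\La(B;f_1,\dots,\cL f_j,\dots,f_4)$ is
negligible.

Insert \eqref{eqe} and \eqref{Fhat} in the $j$-th term. The frequency $k_j$
splits into three or five frequencies $l_i$, and $B$ is multiplied by
\[
\sigma=i\chi(k_j)q(l_1,l_2,l_3)\qquad\text{or}\qquad
\sigma=-6i\de\chi(k_j)k_j .
\]
If $f_j=w$, we use
\begin{equation}\label{tel}
\begin{split}
&\ha u(l_1)\ha u(l_2)\ha u(l_3)-\ha v(l_1)\ha v(l_2)\ha v(l_3)\\
&\quad=\ha w(l_1)\ha v(l_2)\ha v(l_3)+\ha u(l_1)\ha w(l_2)\ha v(l_3)
+\ha u(l_1)\ha u(l_2)\ha w(l_3)
\end{split}
\end{equation}
or its quintic analogue. We obtain forms on $\Ga_6$ and $\Ga_8$ with two
factors $w$. From now on $N_1$, $N_3$ and $D$ refer to these new forms, while
$K$ and $M$ still refer to $(k_1,\dots,k_4)$. Let $k_*=k_2$ if $j=1$, and
$k_*=k_1$ otherwise. This frequency has not been split, so
$K\sim\br{k_*}\le N_1$. We divide the sums into two regions, both symmetric
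in the $l_i$.

\medskip\noindent
(I) \emph{The region where $100N_3>N_1$ or $\br{k_*}\le N_3$.}
Here $|k_j|\lesssim K\lesssim N_3$, so $|\sigma|\lesssim N_1^2N_3$ by
\eqref{q}. At least one factor $w$ has kept its original frequency, so
$D\lesssim N_1K$. Also
$|B|\lesssim\om(K)^2K^{-3}\lesssim\om(N_1)^2N_1^{-3}$. Hence
$D|B\sigma|\lesssim\om(N_1)^2N_3^2$, and this region is negligible.

\medskip\noindent
(II) \emph{The region where $100N_3\le N_1$ and $\br{k_*}>N_3$.}
Exactly two frequencies $k$ of the new form satisfy $\br{k}>N_3$, and for
them $\br{k}\ge N_1-6N_3$. We call them large. One is $k_*$. By the
definition of $\Ga_*$, the other is $k_2$ if $j=3,4$, and is one of the $l_i$
if $j=1,2$. In all cases $K\sim N_1$ and $M\lesssim N_3$. We have
$D\lesssim K^2$ if $\ka=1$. If $\ka=2$, the factor $w$ which comes from $f_3$
does not have a large frequency, so $D\lesssim KN_3$. In both cases
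\begin{equation}\label{key}
D\Theta\lesssim\om(N_1)^2K^{-2}N_3 .
\end{equation}
Consequently, any part of $\sigma$ of size $O(K^2N_3)$ gives a negligible
term. This disposes of the quintic symbol, which is $O(K)$, and of the cubic
symbol for $j=3,4$, which is $O(N_3^3)$.

We are left with the cubic symbol for $j=1,2$. By symmetry we may assume
that $l_1$ is large, at the cost of a factor $3$. By \eqref{q},
\[
\sigma=ic_1h(k_j)+O(K^2N_3),\qquad h(k)=\chi(k)k^3,
\]
and we discard the error. In the last two terms of \eqref{tel}, the factor
$w$ has frequency $O(N_3)$, so \eqref{key} improves by a factor $N_3/K$. As
$|h(k_j)|\lesssim K^3$, these terms are negligible too.

Since $f_1=w$ and $f_2\in\{w,v\}$, for both $j=1$ and $j=2$ the surviving
product is $\ha f_j(l_1)\ha v(l_2)\ha v(l_3)$. The two contributions therefore
add up to
\[
3ic_1\La(m;f_1,f_2,f_3,f_4,v,v).
\]
Here $m(p_1,\dots,p_6)$ vanishes unless
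$100\max_{i\ge3}\br{p_i}\le\max\{\br{p_1},\br{p_2}\}$, in which case, with
$\eta=p_5+p_6$,
\[
m=B(p_1+\eta,p_2,p_3,p_4)\,h(p_1+\eta)+B(p_1,p_2+\eta,p_3,p_4)\,h(p_2+\eta).
\]
Both arguments of $B$ lie in $\Ga_*$, and $|\eta|\le2N_3$. By
Lemma \ref{lem_B}, the two values of $B$ differ by $O(\Theta N_3/K)$. Since
$h$ is odd and $p_1+p_2+2\eta=O(N_3)$, we have
\[
h(p_1+\eta)+h(p_2+\eta)=O(K^2N_3).
\]
Thus $|m|\lesssim\Theta K^2N_3$, and $Dm$ is admissible by \eqref{key}.
\end{proof}

\section{main estimate}\label{sec_main}

We can now prove the weighted form of \eqref{intro}.

\begin{prop}\label{prop_main}
There is $C_0\ge1$, and for each $R>0$ there is $T_0(R)\in(0,1]$, both
independent of $\nu$ and $\e$, with the following property. If
$T\le T_0(R)$ and $\ga\|u(t)\|_{L^2}=\ga\|v(t)\|_{L^2}$ for all $|t|\le T$,
then
\[
\|J^{-1}(u-v)\|_{L^\infty_TH^\om}\le C_0\|J^{-1}(u(0)-v(0))\|_\om .
\]
\end{prop}

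\begin{proof}
Let $1\le L\le L'$ be powers of $2$. Summing over powers $N$ of $2$, put
\[
\rho(k)=\sum_{L\le N\le L'}\frac{\om(N)^2}{N^2}
\Big\{\chi_0\Big(\frac{k}{2N}\Big)-\chi_0\Big(\frac kN\Big)\Big\},\qquad
E(t)=\sum_k\rho(k)|\ha w(t,k)|^2 .
\]
The function $a=\chi\rho$ satisfies \eqref{a}. Writing $\ha u_j=\ha u(k_j)$,
and similarly for $v$ and $w$, we obtain $E'=2iI+12i\de\tilde I$ from
\eqref{eqe} and \eqref{Fhat}, where
\begin{align*}
I&=\sum_{\Ga_4}a(k_1)q(k_2,k_3,k_4)\,\ha w_1
(\ha u_2\ha u_3\ha u_4-\ha v_2\ha v_3\ha v_4),\\
\tilde I&=\sum_{k}a(k)k\,\ha w(k)\,(\ha{u^5}-\ha{v^5})(-k).
\end{align*}
We show that $\tilde I$ and $I-3I_1-3I_2$ are negligible.

\medskip\noindent
(I) \emph{The quintic term.} After symmetrization in the two factors $w$,
$\tilde I$ is a sum of five forms $\La(m;w,w,f_3,\dots,f_6)$ with
$f_j\in\{u,v\}$ and $2m=a(k_1)k_1+a(k_2)k_2$. If
$\min\{\br{k_1},\br{k_2}\}>8N_3$, then $|k_1+k_2|\le4N_3$. Since $a(k)k$ is
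odd, the mean value theorem gives $D|m|\lesssim\om(N_1)^2N_3$. Otherwise,
since $\om(N)^2/N$ is nondecreasing,
\[
D|m|\lesssim\om(\br{k_1})^2\br{k_2}+\om(\br{k_2})^2\br{k_1}
\lesssim\om(N_1)^2N_3 .
\]
So $\tilde I$ is negligible.

\medskip\noindent
(II) \emph{The resonant third order term.} Put
\[
q^\circ(l_1,l_2,l_3)=q(l_1,l_2,l_3)
-c_1(l_1+l_2+l_3)^3\,\#\{i<j:l_i+l_j=0\}.
\]
Replacing $q$ by $q^\circ$ changes $I$ by
\[
3c_1\sum_ka(k)k^3\,\ha w(-k)
\big\{\|u\|_{L^2}^2\ha u(k)-\|v\|_{L^2}^2\ha v(k)\big\}.
\]
By hypothesis this equals $3c_1\|u\|_{L^2}^2\sum_ka(k)k^3|\ha w(k)|^2$, which
is zero. So we may replace $q$ by $q^\circ$ in $I$.

\medskip\noindent
(III) \emph{The remaining cubic terms.} Consider $\Ga_*$ and the two sets
obtained from it by exchanging $k_2$ with $k_3$ or with $k_4$. These three
sets are disjoint. Outside their union, either $\br{k_1}\le N_3$ or
$N_2<8N_3$, so $\br{k_1}\lesssim N_3$. Hence $|q^\circ|\lesssim N_1^2N_3$
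there. Expanding the difference as in \eqref{tel}, we have
$D\le\br{k_1}N_1$, and by \eqref{om}
\[
D|a(k_1)q^\circ|\lesssim\om(\br{k_1})^2\br{k_1}^{-1}N_1^3N_3
\lesssim\om(N_1)^2N_3^3 .
\]
This part of $I$ is negligible.

The three sets contribute equally. On $\Ga_*$, the symmetry in $k_3,k_4$
allows us to replace $\ha u_2\ha u_3\ha u_4-\ha v_2\ha v_3\ha v_4$ by
\begin{equation}\label{split}
\ha w_2\ha u_3\ha u_4+\ha v_2\ha w_3(\ha u_4+\ha v_4).
\end{equation}
Where $\xi\neq0$, we have $q^\circ=q$, and the two terms of \eqref{split}
give $I_1$ (after symmetrization in $k_1,k_2$) and $I_2$. Where $\xi=0$, we
have $k_2=-k_1$ and $q^\circ=(c_2+\al)k_1k_3^2$. The first term of
\eqref{split} then gives zero, because the summand is odd in $k_1$. The
second is negligible, because $D\le KM$ and hence
$D|a(k_1)q^\circ|\lesssim\om(K)^2M^3$, with $M=N_3$.

\medskip
By (I)--(III) and Proposition \ref{prop_can},
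\[
E(t)\le C\|W(0)\|_\om^2+C_R(T^{1/2}+L^{-1})X^2,
\]
where $C$ does not depend on $R$. As $L'\to\infty$, $\rho(k)$ increases to a
limit which is comparable to $\om(\br{k})^2\br{k}^{-2}$ for $|k|\ge2L$. This
controls the frequencies $|k|\ge2L$ of $W(t)$. By Duhamel's formula, the
frequencies $|k|<2L$ have $H^\om$ norm at most
$\|W(0)\|_\om+(2L)^3T^{1/2}\|W\|_Z$. With Corollary \ref{cor_Z} we obtain
\[
X^2\le C\|W(0)\|_\om^2+C_R(L^{-1}+T^{1/2}+L^6T)X^2 .
\]
Since $X<\infty$, it suffices to choose first $L$ large and then $T_0$
small, depending on $R$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We begin with the conservation law and the choice of the weight.

\begin{lem}\label{lem_L2}
Let $\al=\be$, and let $u\in C([-T,T];H^{3/2})$ solve \eqref{eq}. Then
$\|u(t)\|_{L^2}$ is constant.
\end{lem}

\begin{proof}
By \eqref{F1} with $\om(N)=N^{3/2}$, the map $F:H^{3/2}\to H^{-3/2}$ is
continuous. So $e^{t\p_x^5}u$ is continuous in $H^{3/2}$ and $C^1$ in
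$H^{-3/2}$, and $\frac{d}{dt}\|u\|_{L^2}^2=-2(F(u),u)$, with the duality
pairing. For smooth $f$, integration by parts gives
$(F(f),f)=(\al-\be)\int_\T f(\p_xf)^3dx=0$. By continuity, $(F(f),f)=0$ for
all $f\in H^{3/2}$.
\end{proof}

\begin{lem}\label{lem_weight}
Let $\mathcal C$ be a compact subset of $\{\|\vp\|_{H^s}\le r\}$. There is a
weight $\om$, with $\nu$ unbounded, such that $\|\vp\|_\om\le2r$ for all
$\vp\in\mathcal C$.
\end{lem}

\begin{proof}
Put $A_0=1$. For $j\ge1$, choose $A_j\ge2A_{j-1}$ so that the frequencies
$\br{k}\ge A_j$ of every $\vp\in\mathcal C$ have $H^s$ norm at most
$4^{-j}r$. Let $\nu=2^j$ on $[A_j,A_{j+1})$. Then $\nu(2N)\le2\nu(N)$ and
$\|\vp\|_\om\le\sum_{j\ge0}2^j4^{-j}r=2r$.
\end{proof}

The next proposition holds for arbitrary $\al,\be,\ga,\de$.

\begin{prop}\label{prop_ex}
For every $r>0$ there are $T,R>0$ such that the following holds for each
weight $\om$ with $\nu$ unbounded. If $\|\vp\|_\om\le r$, then
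\eqref{eq}--\eqref{data} has a solution $u\in C([-T,T];H^s)$ with
$\sup_t\|u(t)\|_\om\le R$. The set of all solutions with this bound is
relatively compact in $C([-T,T];H^s)$.
\end{prop}

\begin{proof}
Let $0<\e\le1$. By \eqref{F1}, the map $P_\e F:H^\om\to H^\om$ is Lipschitz
on bounded sets. Picard iteration gives a solution $u$ of \eqref{eqe} with
$u(0)=\vp$, which is continuous in $H^\om$ and extends as long as its norm
stays bounded.

Put $R=2(2C_0+1)r+2$ and let $T\le T_0(R)$. Suppose that $\|u(t)\|_\om\le R$
for $|t|\le\tau$, where $\tau\le T$. The translate $v(t,x)=u(t,x+y)$ solves
\eqref{eqe} and has the same norms as $u$, in $L^2$ and in $H^\om$.
Proposition \ref{prop_main} and $|e^{iky}-1|\le|y|\br{k}$ give
\[
\|J^{-1}\{u(t,\cdot+y)-u(t)\}\|_\om\le C_0|y|r\qquad(|t|\le\tau).
\]
Dividing by $|y|$ and using Fatou's lemma, we get
$\|J^{-1}\p_xu(t)\|_\om\le C_0r$. By Duhamel's formula and \eqref{F1},
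$\|J^{-3}u(t)\|_\om\le r+C_RT$. Since $1\le2|k|\br{k}^{-1}+\br{k}^{-3}$ on
$\Z$,
\[
\|u(t)\|_\om\le(2C_0+1)r+C_RT\le R/2\qquad(|t|\le\tau),
\]
provided that $C_RT\le1$. Fix such a $T$. By a continuity argument, $u$
exists on $[-T,T]$ and satisfies $\|u(t)\|_\om\le R$ there, for every
$\e\in(0,1]$.

Now consider all solutions of \eqref{eqe} on $[-T,T]$, with
$\e\in[0,1]$, that satisfy this bound. They take values in a closed ball of
$H^\om$, which is compact in $H^s$ because $\nu(N)\to\infty$. By \eqref{F1}
they are uniformly Lipschitz in time with values in $H^{s-5}$, and hence
equicontinuous with values in $H^s$. By the Arzel\`a--Ascoli theorem they
form a relatively compact subset of $C([-T,T];H^s)$. In particular, the
solutions constructed above converge in this space along a sequence
$\e\to0$. The limit satisfies the same bound. It solves
\eqref{eq}--\eqref{data}, because $F:H^s\to H^{s-3}$ is continuous and
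$P_\e$ tends strongly to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
First we prove uniqueness. Let $u,v\in C([-T,T];H^s)$ solve
\eqref{eq}--\eqref{data}, for any $T>0$. Either $\ga=0$ or
Lemma \ref{lem_L2} applies, so $\ga\|u(t)\|_{L^2}=\ga\|v(t)\|_{L^2}$ for all
$t$. The set of $t\in(-T,T)$ with $u(t)=v(t)$ is closed in $(-T,T)$ and
contains $0$. It is open by Proposition \ref{prop_main}, applied with
$\nu=1$ and $\e=0$ after a translation in time. Hence $u=v$.

Next, let $T$ and $R$ be given by Proposition \ref{prop_ex} for the radius
$2r$. They do not depend on the weight. If $\|\vp\|_{H^s}\le r$, then
Lemma \ref{lem_weight} with $\mathcal C=\{\vp\}$ and
Proposition \ref{prop_ex} give a solution $u\in C([-T,T];H^s)$.

Finally, let $\vp_n\to\vp$ in $H^s$ with $\|\vp_n\|_{H^s}\le r$, and let
$u_n$ be the corresponding solutions. Apply Lemma \ref{lem_weight} to
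$\mathcal C=\{\vp,\vp_1,\vp_2,\dots\}$. By Proposition \ref{prop_ex} and
uniqueness, the $u_n$ satisfy $\sup_t\|u_n(t)\|_\om\le R$, and so form a
relatively compact subset of $C([-T,T];H^s)$. Every limit point solves
\eqref{eq}--\eqref{data} and therefore equals $u$. Thus $u_n\to u$ in
$C([-T,T];H^s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIT} A. Babin, A. Ilyin and E. Titi,
{\itshape On the regularization mechanism for the periodic Korteweg-de Vries
equation}, Comm. Pure Appl. Math. {\bfseries 64} (2011), no. 5, 591--648.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
{\itshape Sharp global well-posedness for KdV and modified KdV on $\R$ and
$\T$}, J. Amer. Math. Soc. {\bfseries 16} (2003), no. 3, 705--749.

\bibitem{KT0} T. K. Kato and K. Tsugawa,
{\itshape Cancellation properties and unconditional well-posedness for the
fifth order KdV type equations with periodic boundary condition},
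Partial Differ. Equ. Appl. {\bfseries 5} (2024), no. 3, Paper No. 18.

\bibitem{KT} T. K. Kato and K. Tsugawa,
{\itshape Cancellation properties and unconditional well-posedness for fifth
order modified KdV type equations with periodic boundary conditions},
arXiv:2502.04007.

\bibitem{KP} C. E. Kenig and D. Pilod,
{\itshape Well-posedness for the fifth-order KdV equation in the energy
space}, Trans. Amer. Math. Soc. {\bfseries 367} (2015), no. 4, 2551--2612.

\bibitem{KTz} H. Koch and N. Tzvetkov,
{\itshape On the local well-posedness of the Benjamin-Ono equation in
$H^s(\R)$}, Int. Math. Res. Not. {\bfseries 2003}, no. 26, 1449--1464.

\bibitem{Kwa} C. Kwak,
{\itshape Low regularity Cauchy problem for the fifth-order modified KdV
equations on $\T$}, J. Hyperbolic Differ. Equ. {\bfseries 15} (2018), no. 3,
463--557.

\bibitem{KL} C. Kwak and K. Lee,
{\itshape Energy solutions for the fifth-order modified Korteweg de-Vries
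equations}, Discrete Contin. Dyn. Syst. {\bfseries 44} (2024), no. 11,
3302--3345.

\bibitem{Kwo} S. Kwon,
{\itshape On the fifth order KdV equation: local well-posedness and lack of
uniform continuity of the solution map}, J. Differential Equations
{\bfseries 245} (2008), no. 9, 2627--2659.

\bibitem{Kwo2} S. Kwon,
{\itshape Well-posedness and ill-posedness of the fifth-order modified KdV
equation}, Electron. J. Differential Equations {\bfseries 2008}, no. 1, 15 pp.

\bibitem{MPV} L. Molinet, D. Pilod and S. Vento,
{\itshape On unconditional well-posedness for the periodic modified
Korteweg-de Vries equation}, J. Math. Soc. Japan {\bfseries 71} (2019),
no. 1, 147--201.

\bibitem{MT} L. Molinet and T. Tanaka,
{\itshape Unconditional well-posedness for some nonlinear periodic
one-dimensional dispersive equations}, J. Funct. Anal. {\bfseries 283}
(2022); arXiv:2105.08731.

\bibitem{MV} L. Molinet and S. Vento,
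{\itshape Improvement of the energy method for strongly nonresonant
dispersive equations and applications}, Anal. PDE {\bfseries 8} (2015),
no. 6, 1455--1495.

\bibitem{Sh} J. Shatah,
{\itshape Normal forms and quadratic nonlinear Klein-Gordon equations},
Comm. Pure Appl. Math. {\bfseries 38} (1985), no. 5, 685--696.

\bibitem{T} K. Tsugawa,
{\itshape Parabolic smoothing effect and local well-posedness of fifth order
semilinear dispersive equations on the torus}, arXiv:1707.09550.

\end{thebibliography}
\end{document}
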